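\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}

\begin{document}

\title{\bf Dynamical $r$-matrices and Lagrangian subalgebras:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the Liu--Xu correspondence between dynamical
$r$-matrices of a simple Lie algebra $\g$ and Lagrangian subalgebras of
$\g\oplus\g$, including the classification of both. The two kinds of objects
are described by the same scalar equation on the root system. We solve it by
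one choice of positive roots and one induction on height.
\end{abstract}

\section{Introduction}

Let $\g$ be a complex simple Lie algebra, $\h$ a Cartan subalgebra, and
$U\subset\h^*$ a connected open set. The classical dynamical Yang--Baxter
equation came out of Felder's work on conformal field theory \cite{F}. When the
coupling constant is nonzero it can be rescaled to $2$, and the equation for
the skew-symmetric part $r$ of a solution becomes
\begin{equation}\label{cdybe}
\Alt(dr)+[r^{12},r^{13}]+[r^{12},r^{23}]+[r^{13},r^{23}]
=[\Omega^{12},\Omega^{23}].
\end{equation}
Here $\Omega$ is the Casimir element of the Killing form, and $\Alt(dr)$ is the
sum of the three cyclic permutations of
$\sum_i x_i\otimes\partial r/\partial x_i$, where the basis $\{x_i\}$ of $\h$
is viewed as a coordinate system on $\h^*$. The three commutators on the left
add up to half the Schouten bracket $[r,r]$. As in \cite{LX}, a meromorphic
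function $r:U\to\wedge^2\g$ is called a {\em dynamical $r$-matrix} if its
values are $\h$-invariant and it satisfies (\ref{cdybe}). Its component in
$\wedge^2\h$ is its {\em gauge term}.

Etingof and Varchenko \cite{EV} found all dynamical $r$-matrices. Lu \cite{Lu}
related them to Poisson homogeneous spaces, which are governed by Lagrangian
subalgebras of $\g\oplus\g$ \cite{D}, and Karolinsky \cite{Ka} classified these
subalgebras. The main theorem of Liu and Xu \cite[Theorem 5.2]{LX} puts three
sets in bijection: dynamical $r$-matrices with zero gauge term; pairs
$(S,\lam_0)$ consisting of a set of simple roots and a point of $\h^*$; and
Lagrangian subalgebras that meet the diagonal in $\h$. Their proof goes through
Lie bialgebroids and Dirac structures in a Courant algebroid, and it classifies
the $r$-matrices and the subalgebras separately.

There are more elementary routes to the classification. They rest on the
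equation
\begin{equation}\label{quad}
c_\al c_\beta+c_\beta c_\gamma+c_\gamma c_\al+1=0
\qquad(\al+\beta+\gamma=0)
\end{equation}
for an odd function $c$ on the roots. Lu \cite[\S3.1]{Lu} solves it with a
lemma from \cite{EV} on closed sets of roots, followed by three inductions on
height. The shortest solution we know is that of Karolinsky, Muzykin, Stolin
and Tarasov \cite[\S2.2]{KMST}, who work in a more general setting. They show
that $\{\al\mid c_\al\ne-1\}$ is parabolic, invoke the classification of
parabolic sets, run an induction inside the Levi part, and check the converse
by cases. To pass between $r$-matrices and subalgebras they use the moduli
theorem of Etingof and Schiffmann \cite{ES} and Drinfeld's correspondence. One
is led to ask:

\begin{quote}
{\bf Problem.} Can the whole correspondence be read off from the root space
decomposition, with no structure theory of parabolic sets and no Poisson
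geometry?
\end{quote}

We show that it can. The point is to let the Cayley transform
$t_\al=(c_\al-1)/(c_\al+1)$ take the value $0$. For a suitable choice of
positive roots it is finite on all of them, and (\ref{quad}) then says exactly
that $t_{\al+\beta}=t_\al t_\beta$. So $t_\al$ is a monomial in the values at
the simple roots, and $S$ just records which of these values are nonzero. The
same formula covers the constant coefficients, the hyperbolic ones, and the
converse.

The ingredients have earlier sources. The scalar equations of Section 3 are due
to \cite{EV}, and we derive them from the operator form of the Yang--Baxter
equation, as in \cite{STS}. Recovering a solution from its value at a point is
an idea of \cite{EV,ES}. The Cayley transform was used in \cite{BD,Sch,LX}.
Choosing the positive roots by an extremal condition is a standard device for
parabolic sets; see \cite[Ch.~VI, \S1.7]{Bou} and \cite{Sch}. The
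multiplicative form of (\ref{quad}) is the system by which Batyrev and Blume
\cite[\S1]{BB} describe the toric variety of the Weyl chambers, and our
monomials are its standard affine charts. What we add is the combination of
these ideas into a direct proof. It relies only on the textbook facts listed in
Section 2.

The statement in \cite{LX} needs three corrections: the positive roots must be
allowed to vary, parameters giving the same coefficients must be identified,
and poles must be avoided at the point of evaluation. Theorem \ref{main}
includes them, and the examples after it show that each is necessary. Our
references to \cite{LX} are to its arXiv version of March 1999. Its auxiliary
results on Dirac structures are neither used nor reproved here.

Section 2 fixes notation. Section 3 reduces (\ref{cdybe}) to scalar equations,
and Section 4 solves them. Section 5 treats Lagrangian subalgebras and proves
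the main theorem.

\section{Preliminaries}

We identify $\h$ with $\h^*$ by the Killing form $\ip\cdot\cdot$, and write
$X\wedge Y=X\otimes Y-Y\otimes X$. Let $\Delta$ be the set of roots, and choose
$E_\al\in\g_\al$ with $\ip{E_\al}{E_{-\al}}=1$. No system of positive roots is
fixed in advance. The form
\[
T(X,Y,Z)=\ip{[X,Y]}{Z}
\]
is totally skew-symmetric. It vanishes on weight vectors whose weights do not
add up to zero, and $T(h,E_\al,E_{-\al})=\ip\al h$ for $h\in\h$. We use the
following facts \cite[\S\S8.4, 10.2]{H}.
\begin{enumerate}
\item[(R1)] If $\al,\beta,\al+\beta\in\Delta$, then
$[\g_\al,\g_\beta]=\g_{\al+\beta}$. Hence $T(E_\al,E_\beta,E_\gamma)\ne0$
whenever $\al+\beta+\gamma=0$.
\item[(R2)] If $\al$ is a simple root of a positive system $\Delta_+$, then
$(\Delta_+\setminus\{\al\})\cup\{-\al\}$ is again a positive system.
\item[(R3)] A positive root that is not simple is a sum of two positive roots.
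\end{enumerate}

Call a function $c:\Delta\to\C$ {\em admissible} if $c_{-\al}=-c_\al$ and
\begin{equation}\label{adm}
(c_\al+1)(c_\beta+1)(c_\gamma+1)=(c_\al-1)(c_\beta-1)(c_\gamma-1)
\end{equation}
for all roots with $\al+\beta+\gamma=0$. The difference of the two sides is
twice the left side of (\ref{quad}), so (\ref{adm}) and (\ref{quad}) are
equivalent.

A {\em triple} $\sigma=(\Delta_+,S,\lam_0)$ consists of a positive system, a
subset $S$ of its simple roots, and a point $\lam_0\in\h^*$. Let $[S]$ be the
set of positive roots in the span of $S$, and put
\begin{equation}\label{csigma}
c^\sigma_\al(\lam)=-c^\sigma_{-\al}(\lam)=
\begin{cases}
\coth\ip\al{\lam+\lam_0},&\al\in[S],\\
1,&\al\in\Delta_+\setminus[S].
\end{cases}
\end{equation}
The triple is {\em regular at $\mu$} if these functions have no pole at $\mu$,
that is, if $\ip\al{\mu+\lam_0}\notin\pi i\Z$ for all $\al\in[S]$. Two triples
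$\sigma$ and $\sigma'$ are {\em equivalent} if
\[
\Delta_+\setminus[S]=\Delta'_+\setminus[S']
\qquad\text{and}\qquad
\ip\al{\lam_0-\lam_0'}\in\pi i\Z\quad\text{for all }\al\in[S].
\]
This happens iff $c^\sigma=c^{\sigma'}$. Indeed, $c^\sigma_\al\equiv1$ exactly
for $\al\in\Delta_+\setminus[S]$, and the periods of $\coth$ are $\pi i\Z$.

Finally, $\g\oplus\g$ carries the nondegenerate invariant form
\[
\big((X_1,Y_1),(X_2,Y_2)\big)=\tfrac12\big(\ip{Y_1}{Y_2}-\ip{X_1}{X_2}\big).
\]
A subspace is {\em Lagrangian} if it is isotropic of dimension $\dim\g$. We
regard $\g$, and with it $\h$, as embedded diagonally in $\g\oplus\g$.

\section{Reduction to scalar equations}

A meromorphic function $r:U\to\wedge^2\g$ is $\h$-invariant iff it has the form
\begin{equation}\label{r}
r=\omega+\sum_{\al\in\Delta}c_\al\,E_\al\otimes E_{-\al},
\qquad c_{-\al}=-c_\al .
\end{equation}
The gauge term $\omega:U\to\wedge^2\h$ is viewed as a $2$-form on $U$.

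\begin{pro}[\cite{EV}]\label{scalar}
The function (\ref{r}) is a dynamical $r$-matrix iff $\omega$ is closed,
$c(\lam)$ is admissible for every $\lam$ away from the poles, and
\begin{equation}\label{ode}
dc_\al=(1-c_\al^2)\,d\ip\al\lam\qquad\text{for all }\al\in\Delta .
\end{equation}
\end{pro}

\begin{proof}
Define $R(\lam):\g\to\g$ by $\ip{r}{X\otimes Y}=\ip X{RY}$. Then $R$ is
skew-symmetric, $R\h\subset\h$, and $RE_\al=c_\al E_\al$. Paired with
$X\otimes Y\otimes Z$, the three commutators on the left of (\ref{cdybe}) give
$T(RY,RZ,X)$, $T(RZ,RX,Y)$ and $T(RX,RY,Z)$, and the right side gives
$-T(X,Y,Z)$. So (\ref{cdybe}) is the vanishing of
\[
\Big(\ip Y{(\partial_XR)Z}+T(RX,RY,Z)+\text{c.p.}\Big)+T(X,Y,Z),
\]
where $\partial_X$ is the derivative along the $\h$-component of $X$, and c.p.\
stands for the cyclic permutations of both terms. This expression is totally
skew-symmetric, and it vanishes on weight vectors whose weights do not add up
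to zero. Three cases remain.
\begin{itemize}
\item On $X,Y,Z\in\h$ it equals $d\omega(X,Y,Z)$.
\item On $(h,E_\al,E_{-\al})$ with $h\in\h$, the two terms
$\pm c_\al\ip\al{Rh}$ cancel, and it equals
$-\partial_hc_\al+(1-c_\al^2)\ip\al h$.
\item On $(E_\al,E_\beta,E_\gamma)$ with $\al+\beta+\gamma=0$ it equals
\[
(c_\al c_\beta+c_\beta c_\gamma+c_\gamma c_\al+1)\,T(E_\al,E_\beta,E_\gamma).
\]
\end{itemize}
The last factor is nonzero by (R1), and the proposition follows.
\end{proof}

\begin{lem}\label{unique}
A meromorphic solution of (\ref{ode}) that is holomorphic at $\mu\in U$ is
determined by its value at $\mu$.
\end{lem}

\begin{proof}
Differentiating (\ref{ode}) repeatedly expresses every derivative of $c_\al$ as
a polynomial in $c_\al$. So $c_\al(\mu)$ determines the Taylor series at $\mu$,
and $U$ is connected.
\end{proof}

\section{Solution of the scalar equations}

The following proposition is the only classification we have to carry out.

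\begin{pro}\label{key}
Fix $\mu\in\h^*$. The admissible functions are exactly the functions
$c^\sigma(\mu)$ with $\sigma$ regular at $\mu$.
\end{pro}

\begin{proof}
Let $c$ be odd and let $\Delta_+$ be any positive system. Among three roots
with sum zero, two have the same sign, and (\ref{adm}) is unaffected by
changing the signs of all three. So $c$ is admissible iff
\begin{equation}\label{pos}
(c_\al+1)(c_\beta+1)(c_{\al+\beta}-1)=(c_\al-1)(c_\beta-1)(c_{\al+\beta}+1)
\end{equation}
whenever $\al,\beta,\al+\beta\in\Delta_+$. For $c_\al\ne-1$ put
\[
t_\al=\frac{c_\al-1}{c_\al+1}\in\C\setminus\{1\}.
\]
If none of the three values in (\ref{pos}) is $-1$, that equation reads
$t_{\al+\beta}=t_\al t_\beta$.

For $c=c^\sigma(\mu)$ we have
\begin{equation}\label{t}
t_\al=e^{-2\ip\al{\mu+\lam_0}}\ \ \text{on }[S],
\qquad t_\al=0\ \ \text{on }\Delta_+\setminus[S].
\end{equation}
A sum of two positive roots lies in the span of $S$ iff both summands do. Hence
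$t_{\al+\beta}=t_\al t_\beta$, and $c$ is admissible.

Conversely, let $c$ be admissible. Choose $\Delta_+$ to contain as few roots
with $c_\al=-1$ as possible. Then none of its simple roots
$\al_1,\dots,\al_n$ has $c_{\al_i}=-1$, since by (R2) we could exchange such a
root for $-\al_i$, where $c$ equals $1$. We claim that every positive root
$\delta=\sum m_i\al_i$ satisfies
\[
c_\delta\ne-1\qquad\text{and}\qquad t_\delta=\prod_i t_{\al_i}^{m_i}
\qquad(\text{with }0^0=1).
\]
This holds for simple roots. Otherwise write $\delta=\al+\beta$ by (R3), and
assume the claim for $\al$ and $\beta$ by induction on height. If $c_\delta$
were $-1$, the right side of (\ref{pos}) would vanish and the left side would
not. So $c_\delta\ne-1$ and $t_\delta=t_\al t_\beta$, which proves the claim.

Now let $S=\{\al_i\mid t_{\al_i}\ne0\}$. The simple roots are linearly
independent, so there is a $\lam_0$ with
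$e^{-2\ip{\al_i}{\mu+\lam_0}}=t_{\al_i}$ for all $\al_i\in S$. The claim then
gives (\ref{t}). The triple $\sigma=(\Delta_+,S,\lam_0)$ is regular at $\mu$
because $t_\al\ne1$, and $c=c^\sigma(\mu)$ because $t_\al$ determines $c_\al$.
\end{proof}

\begin{cor}[\cite{EV}; {\cite[Corollary 4.5]{LX}}]\label{ev}
The dynamical $r$-matrices on $U$ are exactly the functions $\omega+r^\sigma$,
where $\omega$ is a closed meromorphic $2$-form, $\sigma=(\Delta_+,S,\lam_0)$
is a triple, and
\[
r^\sigma(\lam)=\sum_{\al\in[S]}\coth\ip\al{\lam+\lam_0}\,E_\al\wedge E_{-\al}
+\sum_{\al\in\Delta_+\setminus[S]}E_\al\wedge E_{-\al}.
\]
\end{cor}

\begin{proof}
The functions $c^\sigma_\al$ solve (\ref{ode}), and $c^\sigma(\lam)$ is
admissible away from the poles by Proposition \ref{key}. So $\omega+r^\sigma$
is a dynamical $r$-matrix by Proposition \ref{scalar}. Conversely, let
(\ref{r}) be a dynamical $r$-matrix, and pick a point $\mu$ at which it is
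holomorphic. By the same two propositions, $\omega$ is closed and
$c(\mu)=c^\sigma(\mu)$ for some $\sigma$ regular at $\mu$. Lemma \ref{unique}
gives $c=c^\sigma$.
\end{proof}

\section{The correspondence with Lagrangian subalgebras}

To any function $c:\Delta\to\C$ we attach the subspace
\[
W(c)=\h\oplus\bigoplus_{\al\in\Delta}\C w_\al\ \subset\ \g\oplus\g,
\qquad w_\al=\big((c_\al-1)E_\al,\ (c_\al+1)E_\al\big).
\]
It is stable under $\h$, has dimension $\dim\g$, and meets the diagonal $\g$ in
$\h$.

\begin{pro}\label{lag}
The map $c\mapsto W(c)$ is a bijection from the admissible functions onto the
Lagrangian subalgebras $W\subset\g\oplus\g$ with $W\cap\g=\h$.
\end{pro}

\begin{proof}
Such a subalgebra $W$ contains $\h$, so it is the sum of its weight spaces. The
zero weight space is isotropic in $\h\oplus\h$ and contains the diagonal $\h$,
so it equals $\h$. The space of weight $\al$ lies in the plane
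$\g_\al\oplus\g_\al$ and does not contain $(E_\al,E_\al)$, so its dimension is
at most one. Since $\dim W=\dim\g$, each of these spaces is a line. Being
non-diagonal, it is spanned by $w_\al$ for a unique $c_\al\in\C$. Thus $W=W(c)$
for a unique function $c$.

It remains to see which $W(c)$ are Lagrangian subalgebras. The only inner
products of the spanning vectors that can be nonzero are
$(w_\al,w_{-\al})=c_\al+c_{-\al}$. So $W(c)$ is Lagrangian iff $c$ is odd. In
that case $W(c)=W(c)^\perp$, and $W(c)$ is a subalgebra iff the totally
skew-symmetric form $([u,v],w)$ vanishes on it. This form vanishes when
$u\in\h$, because $W(c)$ is stable under $\h$. Finally,
$([w_\al,w_\beta],w_\gamma)$ equals $\frac12T(E_\al,E_\beta,E_\gamma)$ times
the difference of the two sides of (\ref{adm}). By (R1), all these numbers
vanish iff $c$ is admissible.
\end{proof}

For $\sigma$ regular at $\mu$, formula (\ref{csigma}) shows that
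$W(c^\sigma(\mu))$ is spanned by $\h$ and the vectors
\begin{equation}\label{W}
\begin{array}{ll}
\big(E_\al,\ e^{2\ip\al{\mu+\lam_0}}E_\al\big), & \al\in\pm[S],\\[3pt]
(0,E_\al),\ \ (E_{-\al},0), & \al\in\Delta_+\setminus[S].
\end{array}
\end{equation}
We can now prove the theorem of Liu and Xu.

\begin{thm}\label{main}
The map $\sigma\mapsto r^\sigma$ is a bijection from the equivalence classes of
triples onto the dynamical $r$-matrices on $U$ with zero gauge term. For every
$\mu\in U$, the maps $\sigma\mapsto r^\sigma$ and $r\mapsto W(c(\mu))$ put the
following three sets in bijection:
\begin{enumerate}
\item dynamical $r$-matrices with zero gauge term that are holomorphic at
$\mu$;
\item equivalence classes of triples $(\Delta_+,S,\lam_0)$ that are regular at
$\mu$;
\item Lagrangian subalgebras $W\subset\g\oplus\g$ with $W\cap\g=\h$.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion is Corollary \ref{ev}, together with the fact that
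$c^\sigma=c^{\sigma'}$ iff $\sigma$ and $\sigma'$ are equivalent. It restricts
to a bijection between (2) and (1). The map $r\mapsto c(\mu)$ is injective on
(1) by Lemma \ref{unique}, and its image is the set of admissible functions by
Proposition \ref{key}. Proposition \ref{lag} identifies that set with (3).
\end{proof}

The correspondence of \cite{LX} is the case $U=\h^*$, $\mu=0$. It is stated
there for one fixed positive system and for all pairs $(S,\lam_0)$. The case
$\g=\mathfrak{sl}_2$, $\Delta_+=\{\al\}$ already shows that our three changes
are forced.
\begin{itemize}
\item The constant $-E_\al\wedge E_{-\al}$ is a dynamical $r$-matrix, but it
arises only from the opposite positive system.
\item All pairs $(\emptyset,\lam_0)$ give the same $r$-matrix and the same
subalgebra.
\item For $S=\{\al\}$ and $\lam_0=\mu=0$, the vectors (\ref{W}) span, with
$\h$, the whole diagonal $\g$. So the condition $W\cap\g=\h$ fails.
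\end{itemize}
With a fixed positive system, the pairs parametrize exactly the following part
of the correspondence.

\begin{cor}
Fix $\Delta_+$ and let $\mathfrak n_+=\bigoplus_{\al\in\Delta_+}\g_\al$.
Theorem \ref{main} restricts to bijections among:
\begin{enumerate}
\item the $r$-matrices in (1) with $c_\al(\mu)\ne-1$ for all $\al\in\Delta_+$;
\item the pairs $(S,\lam_0)$ regular at $\mu$, with $\lam_0$ taken modulo
$\{\nu\mid\ip\al\nu\in\pi i\Z\text{ for all }\al\in S\}$;
\item the subalgebras in (3) with $W\cap(\mathfrak n_+\oplus0)=0$.
\end{enumerate}
\end{cor}

\begin{proof}
For a triple with positive system $\Delta_+$, the function $c^\sigma(\mu)$
omits the value $-1$ on $\Delta_+$. Conversely, if an admissible $c$ omits $-1$
on $\Delta_+$, then $\Delta_+$ is a valid choice in the proof of Proposition
\ref{key}. Two triples with the same $\Delta_+$ are equivalent iff they have
the same $S$ and their points $\lam_0$ agree modulo the stated group. Lastly,
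$c_\al=-1$ iff $w_\al\in\g_\al\oplus0$.
\end{proof}

Away from its poles, a dynamical $r$-matrix defines a family $W(c(\lam))$ of
Lagrangian subalgebras. We end with the extension property of
\cite[Corollary 5.6]{LX}, in an explicit form.

\begin{cor}
Let $\mu\in U$, and let $W_0$ be a Lagrangian subalgebra with $W_0\cap\g=\h$.
Exactly one family defined by a dynamical $r$-matrix takes the value $W_0$ at
$\mu$. It is
\[
\lam\longmapsto\big(\Ad_{e^{\mu-\lam}},\ \Ad_{e^{\lam-\mu}}\big)\,W_0 .
\]
\end{cor}

\begin{proof}
The family does not depend on the gauge term, so existence and uniqueness
follow from Theorem \ref{main}. The displayed automorphism fixes $\h$, and it
carries each vector in (\ref{W}) to a nonzero multiple of the same vector with
$\lam$ in place of $\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} V. Batyrev and M. Blume, The functor of toric varieties associated
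with Weyl chambers and Losev--Manin moduli spaces, arXiv:0911.3607.

\bibitem{BD} A. Belavin and V. Drinfeld, Triangle equations and simple Lie
algebras, {\em Soviet Sci. Rev. Sect. C} {\bf 4} (1984), 93--165.

\bibitem{Bou} N. Bourbaki, {\em Groupes et alg\`ebres de Lie}, Chapitres 4--6,
Hermann, Paris, 1968.

\bibitem{D} V. Drinfeld, On Poisson homogeneous spaces of Poisson--Lie groups,
{\em Theoret. and Math. Phys.} {\bf 95} (1993), 524--525.

\bibitem{ES} P. Etingof and O. Schiffmann, On the moduli space of classical
dynamical $r$-matrices, arXiv:math/0005282.

\bibitem{EV} P. Etingof and A. Varchenko, Geometry and classification of
solutions of the classical dynamical Yang--Baxter equation, {\em Comm. Math.
Phys.} {\bf 192} (1998), 77--120; arXiv:q-alg/9703040.

\bibitem{F} G. Felder, Conformal field theory and integrable systems associated
to elliptic curves, {\em Proc. ICM Z\"urich 1994}, Birkh\"auser, 1995,
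1247--1255.

\bibitem{H} J. Humphreys, {\em Introduction to Lie Algebras and Representation
Theory}, Springer, 1972.

\bibitem{Ka} E. Karolinsky, A classification of Poisson homogeneous spaces of
complex reductive Poisson--Lie groups, {\em Banach Center Publ.} {\bf 51}
(2000), 103--108.

\bibitem{KMST} E. Karolinsky, K. Muzykin, A. Stolin and V. Tarasov, Dynamical
Yang--Baxter equations, quasi-Poisson homogeneous spaces, and quantization,
arXiv:math/0309203.

\bibitem{LX} Z.-J. Liu and P. Xu, Dirac structures and dynamical $r$-matrices,
{\em Ann. Inst. Fourier} {\bf 51} (2001), 835--859; arXiv:math/9903119.

\bibitem{Lu} J.-H. Lu, Classical dynamical $r$-matrices and homogeneous Poisson
structures on $G/H$ and $K/T$, {\em Comm. Math. Phys.} {\bf 212} (2000),
337--370; arXiv:math/9909004.

\bibitem{Sch} O. Schiffmann, On classification of dynamical $r$-matrices,
{\em Math. Res. Lett.} {\bf 5} (1998), 13--30; arXiv:q-alg/9706017.

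\bibitem{STS} M. Semenov-Tian-Shansky, What is a classical $r$-matrix?,
{\em Funct. Anal. Appl.} {\bf 17} (1983), 259--272.

\end{thebibliography}

\end{document}
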